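\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{As}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rs}{\mathbb R_*}
\newcommand{\C}{\mathcal C}
\newcommand{\td}{\mathrm d}
\newcommand{\te}[1]{\mathrm e^{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lm}{\lambda_\mu}
\newcommand{\e}{\epsilon}

\begin{document}
\title{On a local time Skorokhod embedding of every attainable law in a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process with continuous resolvent densities, for instance any spectrally negative process of unbounded variation, and let $L$ be its local time at zero. For every law $\mu$ on $\R\setminus\{0\}$ that some randomised stopping time embeds in $X$, we give a formula for a function $r_\mu$ such that $T=\inf\{t>0:L_t\le r_\mu(X_t)\}$ is a minimal embedding of $\mu$. No moment, density or balance condition is needed. In particular, the admissibility conditions of Ob{\l}\'oj and Pistorius disappear. When $\mu$ can be embedded with integrable local time, we characterise all its minimal embeddings and show that $T$ and a reversed version of $T$ are extremal among them for the convex order of the local time. For spectrally negative processes we find necessary and sufficient conditions for $E[T]<\infty$.

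The proofs rest on a decomposition of $\mu$ into the hitting distributions, under the It\^o measure, of a decreasing family of closed sets.
\end{abstract}

\section{Introduction}

The \emph{Skorokhod embedding problem} asks for a stopping time $T$ at which a given process $X$ has a given law $\mu$. Its history is surveyed in \cite{survey}. To rule out wasteful solutions one asks, after Monroe \cite{monroe}, that $T$ be minimal: no other stopping time $S\le T$ should embed the same law.

For Brownian motion, Vallois \cite{val83} gave a solution that observes only the position and the local time $L$ at zero. Ob{\l}\'oj \cite{ob} developed it into a general excursion method, and Ob{\l}\'oj and Pistorius \cite{op} applied this to spectrally negative L\'evy processes of unbounded variation that do not drift to $-\infty$. They stop on one of two curves, $X_t=\pm\varphi_\pm(L_t)$. Their stopping times are minimal, but a law charging both half-lines must satisfy an exact balance condition. Their Theorem 1 also needs a Gaussian component, and their Theorem 2 a positive density. Of the laws on two given points $a<0<b$, for example, their Theorem 1 covers exactly one.

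In this paper we remove these restrictions, and also the restriction on the sign of the jumps. Two curves cannot suffice in general (see Section \ref{sec:ex}), so we use a barrier:
\begin{equation}\label{eq:T}
T_\mu=\inf\{t>0:L_t\le r_\mu(X_t)\}.
\end{equation}
Theorem \ref{thm:main} states that $T_\mu$ is a minimal embedding whenever $\mu$ has any embedding at all. Theorem \ref{thm:opt} extends to L\'evy processes the two extremal embeddings of Vallois \cite{val92}. Theorem \ref{thm:min} characterises minimality by the expected local time. Theorem \ref{thm:int} replaces the sufficient condition for $E[T]<\infty$ in \cite{op}, which concerns processes of finite variance drifting to $+\infty$, by necessary and sufficient conditions for all spectrally negative processes of unbounded variation.

In general $r_\mu$ is given by a variational formula over finite sets, and not by a quadrature as in \cite{op}. For spectrally negative $X$ its ingredients are explicit in terms of the scale function. It yields the solution of Vallois for Brownian motion, and a finite algorithm when $\mu$ has finite support. Section \ref{sec:earlier} compares it with the other solutions known for processes with jumps.

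Section \ref{sec:pre} fixes the notation. Section \ref{sec:sep} contains the results and examples. Section \ref{sec:exc} develops the excursion theory we need, and Section \ref{sec:proofs} proves the theorems.

\section{Preliminaries}\label{sec:pre}

Let $X$ be a real L\'evy process. We write $P_x$ and $P_\mu$ for its law when started from $x$ and from $\mu$, and $P=P_0$. Let $\mathbf F$ be its completed natural filtration, and let $\mathbf G$ be any filtration satisfying the usual conditions in which $X$ is a L\'evy process. An \emph{embedding} of $\mu$ is a $P$-a.s.\ finite $\mathbf G$-stopping time $S$ with $X_S\sim\mu$. Embeddings may thus be randomised. An embedding $S$ is \emph{minimal} if every embedding $R\le S$ of the same law equals $S$ a.s. The following is assumed throughout.

\begin{As}\label{as}
For $q>0$ the measure $\int_0^\infty\te{-qt}P(X_t\in\td x)\td t$ has a bounded continuous density $u^q$.
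\end{As}

Equivalently, $0$ is regular for itself and $X$ is not compound Poisson. We recall some standard consequences from \cite[Chapters II, IV, V]{bert}. Put $H_A=\inf\{t\ge0:X_t\in A\}$, $H_y=H_{\{y\}}$ and $\Rs=\R\setminus\{0\}$. The occupation densities $L^y$ are continuous additive functionals, and
\begin{equation}\label{eq:u}
E_x\int_0^\infty\te{-qt}\td L^y_t=u^q(y-x),\qquad E_x[\te{-qH_y}]=\frac{u^q(y-x)}{u^q(0)}.
\end{equation}
In particular,
\begin{equation}\label{eq:reg}
H_y\to0\quad\text{in $P$-probability as }y\to0.
\end{equation}
The function $h(y)=P(H_y<\infty)$ satisfies $h(x+y)\ge h(x)h(y)$, so it is positive and continuous. The process $L=L^0$ increases immediately after any stopping time at which $X=0$. Its right-continuous inverse is denoted by $\tau$.

The excursions from $0$, indexed by $L$, are the points of a Poisson process of intensity $\td l\otimes n$, taken up to the first excursion with infinite lifetime $\zeta$. Under $n$ the excursion $\e$ is strong Markov, with the transitions of $X$ killed at $H_0$. We put $H_A=\infty$ if $\e$ does not visit $A$. The compensation formula states that, for predictable $Y\ge0$ and measurable $f\ge0$,
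\[
E\sum_s Y_sf(\e^{(s)})=n(f)\,E\int_0^\infty Y_t\,\td L_t,
\]
where $s$ runs over the starting times of the excursions $\e^{(s)}$. Let
\[
\rho=n(\zeta=\infty)=\lim_{q\downarrow0}1/u^q(0).
\]
If $\rho=0$, then $X$ is recurrent and $h\equiv1$. If $\rho>0$, then $X$ is transient and $|X_t|\to\infty$.

Let $v(x,y)=E_x[L^y_{H_0}]$. By the strong Markov property it is the increasing limit, as $q\downarrow0$, of
\begin{equation}\label{eq:vq}
v^q(x,y)=E_x\int_0^{H_0}\te{-qt}\td L^y_t=u^q(y-x)-\frac{u^q(-x)u^q(y)}{u^q(0)}.
\end{equation}
For $y\ne0$ the compensation formula gives $u^q(y)=u^q(0)\,n(\int_0^\zeta\te{-qt}\td L^y_t)$. Hence $h(y)=n(L^y_\zeta)=n(H_y<\infty)v(y,y)$. With $k(y)=1/n(H_y<\infty)$ and $k(0)=0$, we obtain
\begin{equation}\label{eq:v}
v(x,y)=h(y)k(y)P_x(H_y<H_0),\qquad \rho\,v(x,y)=h(y-x)-h(-x)h(y).
\end{equation}
For a probability measure $\mu$ put
\[
V_\mu(y)=\int v(x,y)\mu(\td x)<\infty,\qquad \lm=\sup_y\frac{V_\mu(y)}{h(y)}\le\infty .
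\]
For recurrent $X$ these are the quantities of Bertoin and Le Jan \cite{blj}. For Brownian motion, $\lm<\infty$ means that $\mu$ has a first moment.

Let $\C$ be the family of closed subsets of $\R$ not containing $0$. For $A\in\C$ define the finite measures
\[
\pi_A(\td x)=n(H_A<\infty,\ \e(H_A)\in\td x),\qquad
\mu_A(\td x)=P_\mu(H_A<H_0,\ X_{H_A}\in\td x),
\]
with total masses $|\pi_A|$ and $|\mu_A|$. For finite $F\subset\Rs$ the strong Markov property at $H_F$ gives the classical linear systems
\begin{equation}\label{eq:lin}
\sum_{x\in F}\pi_F(x)v(x,y)=h(y),\qquad\sum_{x\in F}\mu_F(x)v(x,y)=V_\mu(y),\qquad y\in F.
\end{equation}
These determine $\pi_F$ and $\mu_F$, because the matrix $v_F=(v(x,y))_{x,y\in F}$ is invertible. Indeed, let $Q(x,\cdot)$ be the distribution under $P_x$ of the first visit to $F\setminus\{x\}$ before $H_0$. Then $(I-Q)v_F$ is diagonal, with the positive entries $E_x[L^x_{H_{F\setminus\{x\}}\wedge H_0}]$.

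\section{The Skorokhod embedding problem}\label{sec:sep}

As in \cite{op}, we take a probability measure $\mu$ on $\Rs$. An atom at zero requires a small modification, which is given after the proof of Theorem \ref{thm:main}. The problem is:
\[
(S)\qquad\text{Construct an $\mathbf F$-stopping time that is a minimal embedding of $\mu$.}
\]
If $\mu$ has an embedding $S$, the strong Markov property at $S$ gives
\begin{equation}\label{eq:R}
\int h(y-x)\mu(\td x)\le h(y)\qquad\text{for all }y\in\R .
\end{equation}
For transient $X$ this is Rost's balayage condition \cite{rost}. For recurrent $X$ it holds for every $\mu$.

\subsection{Solution for a general target measure}

With $F$ ranging over the finite subsets of $\Rs$, including the empty set, define
\begin{align}
\kappa_\mu(y)&=\inf\Big\{\frac{\mu_F(y)}{\pi_F(y)}:\ y\in F,\ \pi_F(y)>0\Big\},&&y\ne0,\label{eq:kappa}\\
m_\mu(c)&=\sup_F\big(|\mu_F|-c|\pi_F|\big),&&c\ge0,\label{eq:m}
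\end{align}
and $\kappa_\mu(0)=0$. By \eqref{eq:lin}, each ratio in \eqref{eq:kappa} is a quotient of two determinants. We shall see that $\sup\kappa_\mu=\lm$ and that $m_\mu$ decreases strictly from $1$ to $0$ on $[0,\lm)$. Put
\begin{equation}\label{eq:r}
\Lambda(c)=\int_0^c\frac{\td s}{m_\mu(s)},\qquad r_\mu(y)=\Lambda(\kappa_\mu(y))\in[0,\infty].
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that the necessary condition \eqref{eq:R} holds. Then the stopping time $T_\mu$ in \eqref{eq:T} solves $(S)$. Moreover, $P(L_{T_\mu}>\Lambda(c))=m_\mu(c)$ for $0\le c<\lm$, and every embedding $S$ of $\mu$ satisfies
\begin{equation}\label{eq:g}
E[L^y_S]\ge E[L^y_{T_\mu}]=g_\mu(y):=\lm h(y)-V_\mu(y),\qquad y\in\R .
\end{equation}
In particular $E[L_{T_\mu}]=\lm$ and $E[S]\ge E[T_\mu]=\int g_\mu(y)\td y$.
\end{theorem}

\subsection{A reversed solution and extremal properties}

When $\lm<\infty$, define also
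\[
\check\Lambda(c)=\int_c^{\lm}\frac{\td s}{1-m_\mu(s)},\qquad
\check T_\mu=\inf\{t>0:L_t\ge\check\Lambda(\kappa_\mu(X_t))\}.
\]

\begin{theorem}\label{thm:opt}
Let $S$ be an embedding of $\mu$, and let $f:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing.

(i) If $f$ is concave, then $E f(L_{T_\mu})\le E f(L_S)$.

(ii) Suppose $\lm<\infty$. Then $\check T_\mu$ solves $(S)$, and if $f$ is convex, then $E f(L_{\check T_\mu})\le E f(L_S)$.
\end{theorem}

\subsection{On minimality of stopping times}

\begin{theorem}\label{thm:min}
Suppose $\lm<\infty$. An embedding $S$ of $\mu$ is minimal if and only if $E[L_S]=\lm$. In that case $E[S]=E[T_\mu]$, and for every convex $f:\R\to\R$,
\[
E f(L_{\check T_\mu})\le E f(L_S)\le E f(L_{T_\mu}).
\]
\end{theorem}

For Brownian motion, the criterion is a form of the theorems of Monroe \cite{monroe} and Cox and Hobson \cite{ch}, due to Cox and Klimmek \cite{ck}. The Brownian bounds are those of Vallois \cite{val92}; see also \cite{cho,bch}. When $\lm=\infty$, the time $T_\mu$ is still minimal, but we do not characterise the other minimal embeddings.

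\subsection{Spectrally negative processes}\label{sec:sn}

Let $X$ be spectrally negative and of unbounded variation. Let $\psi(\theta)=\log E[\te{\theta X_1}]$, and let $\Phi(q)$ be the largest root of $\psi=q$. The scale function $W^{(q)}$ is continuous and non-decreasing, vanishes on $(-\infty,0]$, and has Laplace transform $1/(\psi(\theta)-q)$ for $\theta>\Phi(q)$. It is known that $u^q(x)=\Phi'(q)\te{-\Phi(q)x}-W^{(q)}(-x)$ (see \cite[Section 2]{op}), so Assumption \ref{as} holds. Write $W=W^{(0)}$, $\overline W(x)=\int_0^xW(z)\td z$ and $\Phi=\Phi(0)$. Letting $q\downarrow0$ in \eqref{eq:u} and \eqref{eq:vq} gives $\rho=\psi'(\Phi+)$ and
\begin{equation}\label{eq:sn}
\begin{split}
h(y)&=\te{-\Phi y}-\rho W(-y),\\
v(x,y)&=\te{-\Phi y}W(x)+\te{\Phi x}W(-y)-W(x-y)-\rho W(x)W(-y).
\end{split}
\end{equation}
Thus \eqref{eq:lin} and \eqref{eq:kappa}--\eqref{eq:r} express $r_\mu$ through $\mu$ and the scale function.

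On the positive half-line the infimum can be evaluated:
\begin{equation}\label{eq:pos}
\kappa_\mu(y)=\int_{(0,y]}W(x)\mu(\td x),\qquad y>0.
\end{equation}
Indeed, as there are no positive jumps, $\pi_F(y)>0$ only if $F\cap(0,y)=\emptyset$. In that case $\pi_F(y)=1/W(y)$, and a starting point $x\le y$ contributes $W(x)/W(y)$ to $\mu_F(y)$. The contribution of the points $x>y$ tends to $0$ as $F$ increases to a dense subset of $[y,\infty)$, by \eqref{eq:reg}.

\begin{theorem}\label{thm:int}
Let $X$ be spectrally negative and of unbounded variation, and suppose that \eqref{eq:R} holds.

(i) If $\psi'(0+)$ is finite and non-zero, then $E[T_\mu]<\infty$ if and only if $\int|x|\mu(\td x)<\infty$. In that case $E[T_\mu]=\int x\mu(\td x)/\psi'(0+)$.

(ii) If $-\infty\le\psi'(0+)<0$, then $E[T_\mu]=\lim_{\theta\downarrow0}\psi(\theta)^{-1}\int(\te{\theta x}-1)\mu(\td x)$.

(iii) If $\psi'(0+)=0$, then $E[T_\mu]<\infty$ if and only if $\mu$ has mean zero,
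\begin{equation}\label{eq:Word}
\int W(x+z)\mu(\td x)\ge W(z)\qquad\text{for all }z>0,
\end{equation}
and
\begin{equation}\label{eq:tails}
\int_0^\infty\overline W(x)\mu(\td x)<\infty,\qquad
\liminf_{\theta\downarrow0}\int_{-\infty}^0\frac{\te{\theta x}-1-\theta x}{\psi(\theta)}\mu(\td x)<\infty .
\end{equation}
If $\psi''(0+)<\infty$, then \eqref{eq:tails} may be replaced by $\int x^2\mu(\td x)<\infty$, and when $E[T_\mu]$ is finite it equals $\int x^2\mu(\td x)/\psi''(0+)$.
\end{theorem}

By Theorem \ref{thm:main}, these conditions also decide whether $\mu$ has any integrable embedding. By Theorem \ref{thm:min}, they apply to every minimal embedding, including those of \cite{op}.

\subsection{On earlier solutions}\label{sec:earlier}

Bertoin and Le Jan \cite{blj} treat Hunt processes started at a regular recurrent point. When $\lm<\infty$ they attain the bound \eqref{eq:g} by a stopping time in closed form, which uses the local times at all levels. D\"oring, Gonon, Pr\"omel and Reichmann \cite{dgpr} characterise and construct integrable embeddings for general L\'evy processes, when the initial and target laws have positive and sufficiently regular densities.

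For transient Markov processes, existence results for non-randomised embeddings are given by Falkner and Fitzsimmons \cite{ff}. Gassiat, Oberhauser and Zou \cite{goz} describe Root barriers for transient processes with absolutely continuous semigroups, with clocks of the form $\int_0^ta(X_s)\td s$. They leave other functionals and the recurrent case for further work. The time $\check T_\mu$ is the hitting time of a Root barrier for the clock $L$, and needs no transience. These four papers cover processes that we do not, but none of them gives a rule depending only on $(L_t,X_t)$.

Several of our ideas have antecedents. Mixtures of hitting distributions of a monotone family of sets were used by Heath \cite{heath} and Fitzsimmons \cite{fitz}, with an independent random variable selecting the set. Proposition \ref{prop:layer} is a version of this for the It\^o measure, which needs no domination hypothesis and identifies the sets. Formula \eqref{eq:kappa} is akin to the indices in the non-linear Riesz representations of \cite{ekf,fk}. Letting the local time make the selection is the mechanism of \cite{val83,ob,op}. The proof of Theorem \ref{thm:min} is an exhaustion argument in the spirit of Chacon and Walsh \cite{cw}.

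\subsection{Examples}\label{sec:ex}

Call a decreasing family $(A_c)_{c>0}$ in $\C$ a \emph{layering} of $\mu$ if
\[
\mu=\int_0^\infty\pi_{A_c}\,\td c\qquad\text{on }\Rs .
\]
Proposition \ref{prop:layer} will show that, for any layering, $m_\mu(c)=\int_c^\infty|\pi_{A_s}|\td s$ and
\[
T_\mu=\inf\{t>0:X_t\in A_{\Lambda^{-1}(L_t)}\}\quad\text{a.s.}
\]

\emph{Finite support.} Let $F_1$ be the set of atoms of $\mu$ in $\Rs$. Subtract from $\mu$ the largest multiple $c_1\pi_{F_1}$ that leaves a non-negative measure. The remainder has a strictly smaller set $F_2$ of atoms in $\Rs$. Repeat until none is left. Taking $A_c=F_i$ on consecutive intervals of lengths $c_i$, and $A_c=\emptyset$ afterwards, gives a layering.

For instance, let $X$ be spectrally negative and oscillating, and let $\mu=(1-p)\delta_a+p\delta_b$ with $a<0<b$. From \eqref{eq:lin} and \eqref{eq:sn},
\[
\pi_{\{a,b\}}=N\big((1-p_0)\delta_a+p_0\delta_b\big),\qquad
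N=\frac{W(b-a)}{W(-a)W(b)},\quad p_0=\frac{W(-a)}{W(b-a)}.
\]
If $p\ge p_0$, then $T_\mu$ always stops at $b$, and stops at $a$ as long as $L\le N^{-1}\log\frac{1-p_0}{p-p_0}$. If $p\le p_0$, it always stops at $a$, and stops at $b$ as long as $L\le N^{-1}\log\frac{p_0}{p_0-p}$.

\emph{Known cases.} Let $X$ be spectrally negative and $\mu$ an atomless law on $(0,\infty)$. Since $\pi_{[y,\infty)}=\delta_y/W(y)$, the upper level sets of \eqref{eq:pos} form a layering. Hence $r_\mu(y)=\int_0^yW(x)\mu(\td x)/\mu([x,\infty))$, which gives the solution in \cite[Theorem 3]{op}. For Brownian motion, \eqref{eq:pos} applies on both half-lines by symmetry and leads to Vallois's solution.

\emph{Curves do not suffice.} Let $\Gamma=\R\setminus(a,b)$ with $a<0<b$, and let $\mu$ be the law of $X_{H_\Gamma}$. This example is singled out in \cite{op} as lying outside its scope. Every embedding of $\mu$ is at least $H_\Gamma$. So $H_\Gamma$ is the only minimal embedding, and $T_\mu=H_\Gamma$. By excursion theory $X_{H_\Gamma}$ is independent of $L_{H_\Gamma}$. If $\mu$ has a diffuse part, as it does when the jumps are exponentially distributed, then no rule stopping on countably many curves $X_t=\varphi_i(L_t)$ solves $(S)$.

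\emph{Assumption \ref{as} cannot be dropped.} Let $X_t=t-J_t$, where $J$ is an increasing compound Poisson process with $E[J_1]<1$. The law $\mu=\frac12(\delta_a+\delta_{2a})$, $a>0$, is embedded by tossing a coin and waiting for $H_a$ or $H_{2a}$. Any embedding satisfies $S\le H_{2a}$, since after $H_{2a}$ the process stays above $2a$ forever with positive probability. If $S$ is an $\mathbf F$-stopping time, then $X_S$ is therefore constant on the event that there is no jump before time $2a$. For small $a$ this event has probability greater than $\frac12$, so $(S)$ has no solution.

\section{Excursion theoretical results}\label{sec:exc}

In this section $\mu$ is any probability measure on $\R$. We drop the subscript from $\kappa_\mu$ and $m_\mu$.

\subsection{Hitting of closed sets}

\begin{lemma}\label{lem:hit}
(i) If finite sets $F_j$ increase to a dense subset of a closed set $A$, then $H_{F_j}\downarrow H_A$ $P_x$-a.s.\ for every $x$. If $A\in\C$, this also holds $n$-a.e.

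(ii) The functions $k$ and $V_\mu$ are continuous on $\R$. The function $\kappa$ is upper semicontinuous, and $\kappa\le V_\mu/h\le k$.

(iii) Let $A_j$ and $A$ be closed sets disjoint from $(-\delta,\delta)$, where $\delta>0$. Suppose that $\operatorname{dist}(\cdot,A_j)\wedge1\to\operatorname{dist}(\cdot,A)\wedge1$ locally uniformly. Then $\pi_{A_j}(\phi)\to\pi_A(\phi)$ for every continuous $\phi$ with compact support.
\end{lemma}

\begin{proof}
(i) At time $H_A$ the process is in $A$. From any point of $A$ we have $H_{F_j}\to0$ in probability, by \eqref{eq:reg}. Now apply the strong Markov property at $H_A$.

(ii) Fix a finite $F\subset\Rs$, and let $f(y)$ be either $P_\mu(H_y<H_F\wedge H_0)$ or $n(H_y<H_F)$. For $y,y'\in\Rs\setminus F$,
\[
f(y')\ge f(y)\,P_y(H_{y'}<H_F\wedge H_0),
\]
and the same holds with $y$ and $y'$ exchanged. By \eqref{eq:reg} and spatial homogeneity, both probabilities tend to $1$ as $y'\to y$. So $f$ is continuous on $\Rs\setminus F$. Taking $F=\emptyset$ and using \eqref{eq:v}, we see that $k$ and $V_\mu$ are continuous on $\Rs$. For every $l>0$ we have $l\,n(H_y<\infty)\ge P(H_y<\tau_l)\to1$ as $y\to0$. Hence $k$, and with it $V_\mu\le hk$, tends to $0$ at $0$.

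On $\Rs$, the function $\kappa$ is the infimum over $F$ of
\[
y\mapsto P_\mu(H_y<H_F\wedge H_0)\big/n(H_y<H_F),
\]
read as $+\infty$ where the denominator vanishes. Each of these functions is continuous on an open set and infinite elsewhere, so it is upper semicontinuous. The choice $F=\emptyset$ gives $\kappa\le V_\mu/h\le k$, which also gives continuity at $0$.

(iii) Let $\sigma_j=H_{A_j\cup A}$. Then $n(\sigma_j<\infty)\le M:=n(H_{\R\setminus(-\delta,\delta)}<\infty)<\infty$. Fix $0<\eta<\delta<R$.

If $\sigma_j<\infty$ and $|\e(\sigma_j)|\le R$, then $\e(\sigma_j)$ is within a distance $o(1)$ of both sets, uniformly as $j\to\infty$. By \eqref{eq:reg}, with conditional probability $1-o(1)$ both sets are then hit before the path moves by $\eta$.

If $|\e(\sigma_j)|>R$, the excursion contributes to neither integral unless it belongs to the set $B_R$ of excursions that visit $\operatorname{supp}\phi$ after leaving $[-R,R]$. Therefore
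\[
\limsup_j|\pi_{A_j}(\phi)-\pi_A(\phi)|\le M\sup_{|x-y|\le2\eta}|\phi(x)-\phi(y)|+2\|\phi\|_\infty\,n(B_R).
\]
Finite excursions are bounded, and infinite ones tend to infinity in modulus. So the sets $B_R$, which have measure at most $M$, decrease to a null set. Let $R\to\infty$ and $\eta\to0$.
\end{proof}

\subsection{Decomposition of the target measure}

For $c>0$ put $D_c=\{\kappa\ge c\}$ and $N(c)=|\pi_{D_c}|$. By Lemma \ref{lem:hit}(ii), $D_c\in\C$.

\begin{prop}\label{prop:layer}
The family $(D_c)$ is a layering of $\mu$. If $(A_c)$ is any layering of $\mu$, then $H_{A_c}=H_{D_c}$ $n$-a.e.\ for all but countably many $c$. Moreover,
\begin{equation}\label{eq:mN}
\sup\kappa=\lm,\qquad m(c)=\int_c^\infty N(s)\,\td s\quad(c\ge0).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: every layering satisfies $A_c\subset D_c\subset\{k\ge c\}$.}
Let $y\in A_c$, and let $F\subset\Rs$ be a finite set containing $y$. By the strong Markov property under $n$,
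\[
\mu_F(y)=\int_0^\infty n\big(H_{A_s}<\infty,\text{ the first visit to $F$ from time $H_{A_s}$ on is at }y\big)\,\td s .
\]
For $s\le c$, an excursion whose first visit to $F$ is at $y$ has $H_{A_s}\le H_F$. The integrand is then at least $\pi_F(y)$. Hence $\mu_F(y)\ge c\,\pi_F(y)$, and $\kappa(y)\ge c$. The second inclusion follows from Lemma \ref{lem:hit}(ii).

\emph{Step 2: a layering exists.}
Choose finitely supported laws $\mu^j\to\mu$ weakly. Let $(A^j_c)$ be their layerings, as constructed in Section \ref{sec:ex}. The functions $\operatorname{dist}(x,A^j_c)\wedge1$ are non-decreasing in $c$ and $1$-Lipschitz in $x$. Apply Helly's theorem for each rational $x$ and take a diagonal subsequence. Along it these functions converge for every $c>0$, locally uniformly in $x$. Let $A_c$ be the zero set of the limit. The sets $A_c$ are closed and decreasing. The limit equals $\operatorname{dist}(x,A_c)\wedge1$: one inequality follows from the Lipschitz property, and the other by taking an accumulation point of nearest points.

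By Step 1, all the sets $A^j_c$ lie in $\{k\ge c\}$, which is closed and does not contain $0$. Hence so does $A_c$. Let $\phi$ be continuous with compact support $K\subset\Rs$. Lemma \ref{lem:hit}(iii) gives $\pi_{A^j_c}(\phi)\to\pi_{A_c}(\phi)$ for every $c>0$, and
\[
|\pi_{A^j_c}(\phi)|\le\|\phi\|_\infty\,n(H_K<\infty)\,\one_{\{c\le\max_Kk\}}.
\]
Dominated convergence gives $\mu(\phi)=\int_0^\infty\pi_{A_c}(\phi)\td c$.

\emph{Step 3: identification of the layers.}
Let $(A_c)$ be any layering, and let $y\in\Rs$ satisfy $n(H_y<H_{A_c})>0$, so that $y\notin A_c$. We claim that $\kappa(y)\le c$. We have
\[
P_\mu(H_y<H_{A_c}\wedge H_0)=\int_0^\infty\td s\int\pi_{A_s}(\td x)P_x(H_y<H_{A_c}\wedge H_0).
\]
For $s>c$ the inner integral vanishes, since $A_s\subset A_c$. For $s\le c$ it is at most $n(H_y<H_{A_c})$, since $A_c$ is not visited before $H_{A_s}$. Let finite sets $F_j$ increase to a dense subset of $A_c$, and take $F=F_j\cup\{y\}$ in \eqref{eq:kappa}. By Lemma \ref{lem:hit}(i),
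\[
\kappa(y)\le\lim_j\frac{P_\mu(H_y<H_{F_j}\wedge H_0)}{n(H_y<H_{F_j})}
=\frac{P_\mu(H_y<H_{A_c}\wedge H_0)}{n(H_y<H_{A_c})}\le c,
\]
as claimed.

Consequently, if $c<c'$ and $y\in D_{c'}$, then $H_y\ge H_{A_c}$ $n$-a.e. Apply this to a countable dense subset of $D_{c'}$. Lemma \ref{lem:hit}(i) and Step 1 give
\[
H_{A_c}\le H_{D_{c'}}\le H_{A_{c'}}\qquad n\text{-a.e.}
\]
Hence $H_{D_{c'}}=H_{A_{c'}}$ $n$-a.e.\ whenever $c'$ is a continuity point of the finite monotone function $c\mapsto n(\te{-H_{A_c}})$. Together with Step 2, this proves the first two assertions.

\emph{Step 4: proof of \eqref{eq:mN}.}
For $A\in\C$,
\begin{equation}\label{eq:muA}
|\mu_A|=\int_0^\infty n\big(H_{D_s}<\infty,\ A\text{ is visited at or after }H_{D_s}\big)\,\td s .
\end{equation}
The integrand is at most $|\pi_A|\wedge N(s)$, and vanishes for $s>\sup\kappa$. With $A=\{y\}$ this gives $V_\mu(y)/h(y)=|\mu_A|/|\pi_A|\le\sup\kappa$. Since also $\kappa\le V_\mu/h$, we get $\sup\kappa=\lm$.

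The same bound gives $|\mu_A|-c|\pi_A|\le\int_c^\infty N(s)\td s$. For $c>0$ and $A=D_c$ the integrand in \eqref{eq:muA} equals $N(s\vee c)$, so equality holds. Approximating $D_c$ by finite subsets as in Lemma \ref{lem:hit}(i) proves the formula for $m(c)$. The case $c=0$ follows from the upper bound and from $m(0)\ge m(0+)$.
\end{proof}

Since $N(c)>0$ for $c<\lm$ and $N(c)=0$ for $c>\lm$, the function $m$ decreases strictly and continuously on $[0,\lm)$, from $\mu(\Rs)$ to $0$.

\subsection{Local times of an arbitrary embedding}

The identity below is a form of the martingale identities in \cite{blj} and \cite[Section 3.5]{op}. Write $v_z(x,y)=v(x-z,y-z)=E_x[L^y_{H_z}]$.

\begin{lemma}\label{lem:S}
Let $S$ be an embedding of $\mu$.

(i) For all $y,z\in\R$,
\begin{equation}\label{eq:id}
E[L^y_S]+\int v_z(x,y)\mu(\td x)=v_z(0,y)+h(y-z)E[L^z_S].
\end{equation}
In particular $E[L^y_S]=h(y)E[L_S]-V_\mu(y)$, and hence $E[L_S]\ge\lm$.

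(ii) If $I\subset[0,\infty)$ is Borel and $c=\int_IP(L_S>l)\td l<\infty$, then $P(L_S\notin I)\ge m(c)$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:u}, $E\int_0^S\te{-qt}\td L^y_t=u^q(y)-E[\te{-qS}u^q(y-X_S)]$. Subtract $u^q(y-z)/u^q(0)$ times the same identity at level $z$, and use \eqref{eq:vq}. This gives
\begin{multline*}
E\int_0^S\te{-qt}\td L^y_t+E[\te{-qS}v^q(X_S-z,y-z)]\\
=v^q(-z,y-z)+\frac{u^q(y-z)}{u^q(0)}E\int_0^S\te{-qt}\td L^z_t .
\end{multline*}
Every term increases as $q\downarrow0$, and \eqref{eq:id} follows. For the last assertion take $z=0$.

(ii) Let $F\subset\Rs$ be finite and $p(x)=P_x(H_F<H_0)$. Then $E[p(X_S);L_S\in I]$ is the probability that $L_S\in I$ and that, from time $S$ on, $F$ is visited before $0$. On this event some excursion visiting $F$ starts at a time $t\le S$ with $L_t\in I$. By the compensation formula, the expected number of such excursions is
\[
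|\pi_F|\,E\int_0^S\one_I(L_t)\td L_t=c|\pi_F|.
\]
Hence $|\mu_F|=E[p(X_S)]\le c|\pi_F|+P(L_S\notin I)$. Take the supremum over $F$.
\end{proof}

\section{Proofs of Theorems 1, 2, 3 and 4}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $T=T_\mu$. We first show that
\begin{equation}\label{eq:inf}
n(\zeta=\infty,\ H_{D_c}=\infty)=0\qquad\text{for }0<c<\lm .
\end{equation}
We may assume $\rho>0$. By \eqref{eq:v} and \eqref{eq:R}, $\rho V_\mu(y)\le h(y)P_\mu(H_0=\infty)$ for all $y$. So $\lm<\infty$ and, by Proposition \ref{prop:layer},
\[
\rho\lm\le P_\mu(H_0=\infty)=\int_0^{\lm}n(\zeta=\infty,\ H_{D_c}<\infty)\,\td c\le\rho\lm .
\]
The integrand is monotone, so it equals $\rho$ throughout $(0,\lm)$. This is \eqref{eq:inf}.

Next, $\Lambda(\lm)=\infty$. If $\lm=\infty$, this follows from $m\le1$. Otherwise it follows from $m(c)\le(\lm-c)N(\lm/2)$ for $\lm/2\le c\le\lm$. Thus $\gamma=\Lambda^{-1}$ maps $[0,\infty)$ onto $[0,\lm)$ and satisfies $\gamma'=m(\gamma)$, and
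\[
T=\inf\{t>0:X_t\in D_{\gamma(L_t)}\}.
\]

\emph{Embedding.} Let $B=\{(l,\e):l>0,\ H_{D_{\gamma(l)}}(\e)<\infty\}$. The intensity of the part of $B$ up to level $l$ is
\[
\int_0^lN(\gamma(s))\td s=\int_0^{\gamma(l)}\frac{N(c)}{m(c)}\td c=-\log m(\gamma(l)).
\]
It is finite, and tends to infinity with $l$. So the Poisson process has a first point $(l^*,\e^*)$ in $B$, and $P(l^*>l)=m(\gamma(l))$. By \eqref{eq:inf}, almost surely every point with infinite lifetime lies in $B$. All excursions before $l^*$ are therefore finite, and $\e^*$ is an excursion of $X$. Hence
\[
T=\tau_{l^*-}+H_{D_{\gamma(l^*)}}(\e^*)<\infty,\qquad L_T=l^*.
\]
The law of the first point in $B$ is $P(l^*>l)\one_B(l,\e)\,\td l\,n(\td\e)$, so
\[
P(X_T\in\cdot)=\int_0^\infty m(\gamma(l))\,\pi_{D_{\gamma(l)}}\,\td l=\int_0^{\lm}\pi_{D_c}\,\td c=\mu .
\]
Also $E[L_T\wedge l]=\int_0^lm(\gamma(s))\td s=\gamma(l)$, so $E[L_T]=\lm$. Lemma \ref{lem:S}(i) now gives \eqref{eq:g}. The statement about $E[S]$ follows from the occupation formula $S=\int L^y_S\,\td y$.

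\emph{Minimality.} Let $S$ be any embedding of $\mu$, and put $C(l)=E[L_S\wedge l]$. Lemma \ref{lem:S}(ii) with $I=[0,l]$ gives $C'(l)=P(L_S>l)\ge m(C(l))$ for a.e.\ $l$. So $(\Lambda\circ C)'\ge1$ a.e.\ as long as $C<\lm$. It follows that
\begin{equation}\label{eq:icv}
E[L_S\wedge l]\ge\gamma(l)=E[L_T\wedge l],\qquad l\ge0.
\end{equation}
Suppose now that $S\le T$. Then \eqref{eq:icv} forces $L_S=L_T$ a.s. Let $d=\inf\{t\ge S:X_t=0\}$. Since $L$ increases immediately after $d$ when $d<\infty$, we have $d\ge T$. Thus $d$ is also the first zero from time $T$ on. The strong Markov property at $S$ and at $T$ gives
\[
V_\mu(y)=E[L^y_d-L^y_S]=E[L^y_T-L^y_S]+V_\mu(y).
\]
As $V_\mu(y)$ is finite, $E[L^y_T-L^y_S]=0$ for every $y$. Integrating over $y$ gives $S=T$ a.s.
\end{proof}

\noindent\emph{Remark (an atom at zero).} Suppose that $\mu$ satisfies \eqref{eq:R} and $p=\mu(\{0\})\in(0,1)$. Fix $c_0\in(0,\lm)$, and replace $m$ in \eqref{eq:r} by $\tilde m=m+p\one_{[0,c_0)}$. Let $T'$ be the resulting time \eqref{eq:T}, and put $\gamma=\Lambda^{-1}$ and $l_0=\Lambda(c_0)$. The computation above gives $P(\tau_{l_0}<T')=m(c_0)+p>p$. Since $\tau$ has infinite L\'evy measure, $\tau_{l_0}$ has no finite atoms. So there is a $t_0$ with $P(\tau_{l_0}<T'\wedge t_0)=p$. Put $T=\tau_{l_0}$ on this event and $T=T'$ otherwise. The same computation gives $P(L_T>l)=\tilde m(\gamma(l))$ and $X_T\sim\mu$.

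If $S\le T$ embeds $\mu$, then Lemma \ref{lem:S}(ii) gives $m(E[L_S\wedge l])\le P(L_S>l)\le m(\gamma(l))$ for $l\ge l_0$. So \eqref{eq:icv} holds for these $l$, and $S=T$ as before. Thus $T$ solves $(S)$.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) This follows from \eqref{eq:icv}, since $f-f(0)$ is a positive mixture of the functions $x\mapsto x\wedge l$, $0<l\le\infty$.

(ii) Let $l_1=\check\Lambda(0)\le\infty$. Let $\check\gamma:[0,l_1)\to(0,\lm]$ be the inverse of $\check\Lambda$, extended by $0$ on $[l_1,\infty)$. On $(0,l_1)$ we have $\check\gamma'=-(1-m(\check\gamma))$. While $0<L_t<l_1$, the stopping condition reads $X_t\in D_{\check\gamma(L_t)}$. Moreover,
\[
\int_0^lN(\check\gamma(s))\td s=-\log\big(1-m(\check\gamma(l))\big),\qquad l<l_1,
\]
which is finite and tends to infinity as $l\uparrow l_1$. The Poisson argument in the previous proof, with \eqref{eq:inf}, shows that $\check T=\check T_\mu$ is finite, that $L_{\check T}<l_1$, and that $P(L_{\check T}>l)=-\check\gamma'(l)$ on $(0,l_1)$. It also gives
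\[
P(X_{\check T}\in\cdot)=-\int_0^{l_1}\check\gamma'(l)\,\pi_{D_{\check\gamma(l)}}\td l=\mu,\qquad E(L_{\check T}-l)^+=\check\gamma(l).
\]
In particular $E[L_{\check T}]=\lm$.

Any embedding $R$ with $E[L_R]=\lm<\infty$ is minimal. Indeed, if $R'\le R$ embeds $\mu$, then Lemma \ref{lem:S}(i) gives $E[L^y_{R'}]\ge g_\mu(y)=E[L^y_R]$, and $g_\mu(y)$ is finite. So $E[L^y_R-L^y_{R'}]=0$ for all $y$, and $R'=R$. Hence $\check T$ solves $(S)$.

It remains to show that $G(l):=E(L_S-l)^+\ge\check\gamma(l)$, because $f-f(0)$ is a positive mixture of the functions $x\mapsto(x-l)^+$, $l\ge0$. We may assume $E[L_S]<\infty$. Lemma \ref{lem:S}(ii) with $I=(l,\infty)$ gives $-G'(l)=P(L_S>l)\le1-m(G(l))$ for a.e.\ $l$. Extend $\check\Lambda$ to $c>\lm$ by the same formula. Then $(\check\Lambda\circ G)'\le1$ a.e.\ while $G>0$, and $\check\Lambda(G(0))\le0$ because $G(0)\ge\lm$. Thus $G\ge\check\gamma$ while $G>0$. By continuity $G$ cannot vanish before $\check\gamma$ does, so the inequality holds for all $l$.
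\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
We have just shown that $E[L_S]=\lm$ implies minimality. By Lemma \ref{lem:S}(i) it also implies $E[S]=\int g_\mu(y)\td y=E[T_\mu]$. The three local times in the statement then have the same mean, so the convex bounds follow from Theorem \ref{thm:opt}.

Conversely, let $S$ be minimal. If $X$ is transient, then \eqref{eq:u} gives $E[L_S]=\rho^{-1}\int(1-h(-x))\mu(\td x)$ for every embedding, so $E[L_S]=E[L_{T_\mu}]=\lm$. Assume from now on that $X$ is recurrent, so that $h\equiv1$.

Let $\mathcal S$ be the set of $\mathbf G$-stopping times $\sigma\le S$ with $E[L^y_\sigma]\le g_\mu(y)$ for all $y$. It contains $0$ and is closed under increasing limits. Starting from $\sigma_1=0$, choose $\sigma_{j+1}\ge\sigma_j$ in $\mathcal S$ so that $E[\te{-\sigma_{j+1}}]$ is within $1/j$ of its infimum over all such choices. The limit $\sigma$ is a maximal element of $\mathcal S$ for the a.s.\ order. It suffices to show that $\sigma=S$, since then $E[L_S]\le g_\mu(0)=\lm$.

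Let $\nu$ be the law of $X_\sigma$, and put
\[
w(y)=g_\mu(y)-E[L^y_\sigma]\ge0,\qquad Z=\{w=0\}.
\]
By Lemmas \ref{lem:S}(i) and \ref{lem:hit}(ii), $w$ is continuous, so $Z$ is closed.

We claim that $X_\sigma\in Z$ a.s.\ on $\{\sigma<S\}$. Otherwise there is a bounded open interval $J$ with $\min_{\overline J}w>0$ and $P(\sigma<S,X_\sigma\in J)>0$. Choose $\delta>0$ with $E[L_\delta]\le\min_{\overline J}w$, and put
\[
\sigma'=S\wedge(\sigma+\delta)\wedge\inf\{t\ge\sigma:X_t\notin J\}.
\]
Then $E[L^y_{\sigma'}-L^y_\sigma]$ vanishes for $y\notin\overline J$, and is at most $E[L_\delta]$ for $y\in\overline J$. So $\sigma'\in\mathcal S$. As $\sigma'\ge\sigma$ and $P(\sigma'>\sigma)>0$, this contradicts maximality and proves the claim.

If $Z$ is empty, the claim gives $\sigma=S$. Otherwise fix $z\in Z$. The claim shows that $\nu\le\mu$ on $\R\setminus Z$. Subtracting the identities \eqref{eq:id} for $T_\mu$ and for $\sigma$, and using $w(z)=0$, we get
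\[
w(y)=\int v_z(x,y)(\nu-\mu)(\td x).
\]
Let $F\subset Z$ be finite and contain $z$. Since $w=0$ on $F$, the systems \eqref{eq:lin} for $\nu$ and $\mu$ on $F\setminus\{z\}$, with the origin moved to $z$, have the same right-hand sides. Hence $X_{H_F}$ has the same law under $P_\nu$ and $P_\mu$. The strong Markov property at $H_F$ then gives
\[
w(y)=\int E_x[L^y_{H_F}](\nu-\mu)(\td x).
\]
Let $F$ increase to a dense subset of $Z$. The integrand is bounded by $v_z(y,y)$, and by Lemma \ref{lem:hit}(i) it decreases to $E_x[L^y_{H_Z}]$. This limit vanishes for $x\in Z$, and $\nu\le\mu$ elsewhere. Hence $w\le0$, that is, $Z=\R$.

It follows that $X_{H_F}$ has the same law under $P_\nu$ and $P_\mu$ for every finite $F$ containing $z$. Letting $F$ increase to a dense subset of $\R$ gives $\nu=\mu$. Since $S$ is minimal, $\sigma=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Write $T=T_\mu$ and $g=g_\mu$. We use Wald's identities. If $E[T]<\infty$ and $E|X_1|<\infty$, then $X_T$ is integrable with mean $E[X_1]E[T]$. If moreover $X_1$ is centred with finite variance, then $E[X_T^2]=E[X_1^2]E[T]$.

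(ii) For $0<\theta<\Phi$ we have $\psi(\theta)<0$ and $E_x\int_0^\infty\te{\theta X_t}\td t=-\te{\theta x}/\psi(\theta)$. The strong Markov property at $T$ gives $\int\te{\theta x}\mu(\td x)\le1$ and
\[
E\int_0^T\te{\theta X_t}\td t=\frac1{\psi(\theta)}\int(\te{\theta x}-1)\mu(\td x).
\]
As $\theta\downarrow0$ the left side tends to $E[T]$, by monotone convergence on $\{X_t<0\}$ and dominated convergence on $\{X_t\ge0\}$.

(i) Necessity follows from Wald's identity. If $\psi'(0+)<0$, sufficiency and the formula follow from (ii). Suppose that $\rho=\psi'(0+)>0$ and that $\mu$ has a first moment. By \eqref{eq:u}, $\rho g(y)=\int(h(y)-h(y-x))\mu(\td x)$. Here $h=1$ on $[0,\infty)$, and $h(y)\to0$ as $y\to-\infty$. By dominated convergence, as $R\to\infty$,
\[
\rho\int_{-R}^Rg(y)\td y=\int\Big(\int_{R-x}^Rh(y)\td y-\int_{-R-x}^{-R}h(y)\td y\Big)\mu(\td x)\longrightarrow\int x\,\mu(\td x).
\]

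(iii) Now $h\equiv1$ and $v(x,y)=W(x)+W(-y)-W(x-y)$. As $v\ge0$, the function $W$ is subadditive on $[0,\infty)$, and so grows at most linearly. Also $V_\mu(y)\uparrow\int W\td\mu$ as $y\uparrow\infty$.

If $E[T]<\infty$, then $\mu$ has mean zero, and the integrability of $g=\lm-V_\mu$ forces $\lm=\int W\td\mu$. For a law with mean zero, $\int W\td\mu$ is finite, and the equality $\lm=\int W\td\mu$ is equivalent to \eqref{eq:Word}. We may therefore assume that $\mu$ has mean zero and satisfies \eqref{eq:Word}. Then
\[
g(y)=\int W(x-y)\mu(\td x)-W(-y),\qquad\int_0^\infty g(y)\td y=\int\overline W\td\mu .
\]
So the first condition in \eqref{eq:tails} is necessary, and we assume it too.

For $\theta>0$ put $Z_\theta(x)=\psi(\theta)\int_0^\infty\te{-\theta z}W(x+z)\td z$. Since $\mu$ has mean zero,
\[
\int_{-\infty}^0\te{\theta y}g(y)\td y=\int\frac{Z_\theta(x)-1-\theta x}{\psi(\theta)}\,\mu(\td x).
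\]
For $x\le0$ we have $Z_\theta(x)=\te{\theta x}$. For $x>0$ we have $Z_\theta'=\theta Z_\theta-\psi(\theta)W$, while monotonicity and subadditivity of $W$ give $1\le Z_\theta\le1+\psi(\theta)W/\theta$. Thus $\theta-\psi(\theta)W\le Z_\theta'\le\theta$, and
\[
-\psi(\theta)\overline W(x)\le Z_\theta(x)-1-\theta x\le0,\qquad x>0.
\]
Let $J(\theta)$ denote the second integral in \eqref{eq:tails}. We have shown that
\[
J(\theta)-\int\overline W\td\mu\le\int_{-\infty}^0\te{\theta y}g(y)\td y\le J(\theta).
\]
Letting $\theta\downarrow0$, we see that $g$ is integrable on $(-\infty,0)$ if and only if $\liminf_{\theta\downarrow0}J(\theta)<\infty$.

Finally, let $\psi''(0+)<\infty$. A finite second moment implies \eqref{eq:tails}, because $\overline W(x)=O(x^2)$ at infinity and $\psi(\theta)\sim\psi''(0+)\theta^2/2$ at zero. Conversely, if $E[T]<\infty$, Wald's second identity gives $\int x^2\mu(\td x)=\psi''(0+)E[T]$.
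\end{proof}

\end{document}
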